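\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\SF}{{\rm Sf}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\RE}{{\rm Re}\,}

\title{A short proof of the spectral flow formulas \\ for monopole insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carey and Schulz-Baldes showed that the strong invariant of a gapped lattice Hamiltonian can be read off from the motion of eigenvalues while a non-abelian monopole is switched on. It appears as a spectral flow in even dimension and as a chirality flow in odd dimension. This note gives a short self-contained proof of both formulas. The monopole potential takes commuting values along every lattice edge, which yields the monopole translations in closed form. A single eigenvalue count then covers both parities. It requires neither analyticity of the path nor invertibility of the intermediate Hamiltonians.
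\end{abstract}

\section{Overview}

In Laughlin's argument \cite{Lau}, threading one flux quantum through a planar insulator carries a quantized number of states across the Fermi level. De Nittis and Schulz-Baldes \cite{DS} proved for tight-binding models that this number is a Fredholm index. Carey and Schulz-Baldes \cite{CS} extended the result to higher dimension $d$, with a monopole of Wu-Yang type in place of the flux tube. Their main result consists of one formula for even $d$ and one for odd $d$. The indices in these formulas are the strong invariants of complex topological insulators \cite{PS}. Both formulas are reproved here in full generality, using only the basic properties of Fredholm operators and Riesz projections listed in the appendix.

\subsection{The formulas in even and odd dimension}

Let $h$ be a Hamiltonian on $\ZM^d$ with a spectral gap at the Fermi level $\mu$, and let $G$ be the phase of the Dirac operator $\sum_j\gamma_jX_j$ built from the position operators. Replacing the shifts $S_k$ in $h$ by the translations $S_k^\alpha$ in the field of a monopole of flux $\alpha$ gives operators $H_\alpha$, $\alpha\in[0,1]$. Only two properties of this family will matter:
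\begin{itemize}
\item[(i)] $\alpha\mapsto H_\alpha-H_0$ is a norm continuous path of compact operators.
\item[(ii)] $H_1=GH_0G$.
\end{itemize}
For even $d$, the spinor space is graded, $H_\alpha$ has a diagonal block $h_\alpha$, and $G$ has an off-diagonal block $V$. For odd $d$, one assumes $\mu=0$ and a chiral symmetry $J$, so that $H_0$ has an invertible off-diagonal block $B_0$. With $p_\mu=\chi(h_0\leq\mu)$ and $Q=\frac12(\one+G)$, the formulas are:
\begin{itemize}
\item[(iii)] $\SF(\alpha\in[0,1]\mapsto h_\alpha-\mu)=\Ind(p_\mu Vp_\mu)$ for even $d$.
\item[(iii)$'$] $\SF(\alpha\in[0,1]\mapsto JGH_\alpha H_0^{-1})=2\,\Ind(QB_0Q)$ for odd $d$.
\end{itemize}
These are Theorems~1 and 2 of \cite{CS}, and they carry the same numbers below. The operators in (iii)$'$ need not be normal. Their spectral flow, called the chirality flow, counts passages of eigenvalues through the imaginary axis.

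\subsection{Comparison with earlier work}

For $d>2$, the only earlier proof known to me is the one in \cite{CS}. The present proof shortens both of its halves.

The first half establishes (i) and (ii). In \cite[Section~3]{CS}, the transport equation is solved abstractly on infinite lines, and the covariant derivatives are made selfadjoint by Stone's theorem. Compactness is then derived from the asymptotics of the solutions together with a ${\rm Spin}(d)$ covariance. Here these steps are replaced by one computation: the transport matrix of an edge $(x,y)$ is
$$
e^{\alpha K(x,y)}\;,\qquad\mbox{where}\quad e^{K(x,y)}\,=\,G(x)G(y)\quad\mbox{and}\quad\|K(x,y)\|\,=\,{\cal O}(|x|^{-1})\;.
$$
The non-abelian case thereby becomes as explicit as the Aharonov-Bohm phases of \cite{DS}. The reason is that path ordering is trivial on straight lines. This is a familiar feature of the spherically symmetric ${\rm SU}(2)$ instanton, see \cite{AM} and \cite[Appendix~B.1]{Zet}, but it is not exploited in \cite{CS}.

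The second half passes from (i) and (ii) to the indices. In \cite{CS}, formula (iii) is obtained by quoting a theorem of Phillips \cite{Ph2}. For (iii)$'$, that theorem is extended in three stages: to unitary paths by taking real parts, to analytic paths of invertibles by a polar homotopy, and to non-invertible paths by a generic perturbation. The last stage is only sketched there. None of these reductions is used here. Both formulas are read off from Theorem~\ref{theo-count}, which is proved directly from the definition of the spectral flow.

No novelty is claimed for Theorem~\ref{theo-count} itself. For selfadjoint paths, the comparison of spectral projections by a relative index is due to Phillips \cite{Ph2}, see also \cite[Section~3]{Les}, the monograph \cite{DSW}, and the telescoping argument in \cite[Section~4.2]{BS}. For non-normal paths it was developed by Zhu and Long \cite{ZL} and by Garrisi \cite{Gar}. What is observed here is that the chirality flow fits this framework as it stands, and that the case needed has a proof of a few paragraphs.

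\subsection{Organization and omissions}

Section~\ref{sec-mono} computes the parallel transport, and Section~\ref{sec-trans} deduces the properties of the lattice translations. Sections~\ref{sec-even} and \ref{sec-odd} prove (iii) and (iii)$'$. The appendix, which does not depend on the rest, defines the spectral flow and proves Theorem~\ref{theo-count}. The results of \cite{CS} on the field strength, the Yang-Mills equations and the charge of the monopole do not enter the two theorems and are not revisited. The same applies to the identification of the indices with Chern numbers \cite{PS}.

\section{Parallel transport of the monopole}
\label{sec-mono}

Fix selfadjoint matrices $\gamma_1,\ldots,\gamma_d$ on $\CM^L$ such that $\gamma_x=\sum_jx_j\gamma_j$ satisfies $\gamma_x\gamma_y+\gamma_y\gamma_x=2\langle x|y\rangle\one$ for all $x,y\in\RM^d$. In particular, $\|\gamma_x\|=|x|$. For even $d$, the selfadjoint unitary $\Gamma=(-\imath)^{d/2}\gamma_1\cdots\gamma_d$ anticommutes with every $\gamma_x$. The Dirac phase at $x\neq0$ is the selfadjoint unitary $G(x)=\gamma_x/|x|$. The monopole potential of flux $\alpha$ in the direction $v\in\RM^d$ is
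\begin{equation}
\label{eq-A}
A^\alpha_v(x)
\;=\;\alpha\,G(x)\,\partial_vG(x)
\;=\;\alpha\,\frac{\gamma_x\gamma_v-\langle x|v\rangle}{|x|^2}
\;=\;\alpha\,\frac{[\gamma_x,\gamma_v]}{2\,|x|^2}\;.
\end{equation}
Let $x_t=x+tv$, $t\in[0,1]$, be a segment from $x$ to $y=x+v$ which avoids the origin. Its transport matrix is $M^\alpha(x,y)=m(1)$, where
\begin{equation}
\label{eq-ODE}
m'(t)\;=\;m(t)\,A^\alpha_v(x_t)\;,\qquad m(0)\;=\;\one\;.
\end{equation}
This is the matrix $M^\alpha_v(x)$ of \cite{CS}. Indeed, the latter is defined as $N(x)N(y)^*$ for a unitary solution of $\partial_vN=-A_v^\alpha N$, and $N(x)N(x_t)^*$ solves \eqref{eq-ODE} because $A^\alpha_v$ is skew-adjoint. On the line $\RM v$ it is defined in \cite{CS} by continuity in $x$, so the two agree there as well.

\begin{proposi}
\label{prop-transport}
For a segment avoiding the origin, introduce the skew-adjoint matrix
$$
K(x,y)\;=\;\frac12\,[\gamma_x,\gamma_y]\int_0^1\frac{dt}{|x_t|^2}\;.
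$$
Then
$$
M^\alpha(x,y)\;=\;e^{\alpha K(x,y)}\;,\qquad
e^{K(x,y)}\;=\;G(x)G(y)\;,\qquad
\|K(x,y)\|\;\leq\;\frac{|y-x|}{\min_t|x_t|}\;.
$$
\end{proposi}

\noindent{\bf Proof.} The commutator $[\gamma_{x_t},\gamma_v]=[\gamma_x,\gamma_y]$ does not depend on $t$. Thus the coefficient in \eqref{eq-ODE} is a scalar function times a fixed matrix, and
$$
m(1)\;=\;\exp\Big(\int_0^1A^\alpha_v(x_t)\,dt\Big)\;=\;e^{\alpha K(x,y)}\;.
$$
For $\alpha=1$, the function $t\mapsto G(x)G(x_t)$ solves \eqref{eq-ODE} because $G^2=\one$. This gives the second identity. The bound follows by integrating $\|A^1_v(x_t)\|\leq|v|/|x_t|$.
\hfill$\Box$

\section{Monopole translations on the lattice}
\label{sec-trans}

On $\ell^2(\ZM^d,\CM^L)$, the shifts and the monopole translations are
$$
(S_k\psi)(x)\;=\;\psi(x+e_k)\;,\qquad
(S^\alpha_k\psi)(x)\;=\;M^\alpha(x,x+e_k)\,\psi(x+e_k)\;,\qquad k=1,\ldots,d\;,
$$
and $G$ denotes multiplication by $G(x)$. Section~\ref{sec-mono} leaves $G(0)$ undefined, as well as $M^\alpha$ on the $2d$ edges $(x,y)=(0,e_k)$ and $(-e_k,0)$. Call a choice of these data {\em admissible} if $G(0)$ is a selfadjoint unitary and, on each of these edges, $\alpha\in[0,1]\mapsto M^\alpha(x,y)$ is a continuous path of unitaries from $\one$ to $G(x)G(y)$ which commutes with $\Gamma$ when $d$ is even.

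The choices allowed in \cite{CS} are continuous, commute with $\Gamma$ for even $d$, and satisfy $S_k^0=S_k$ and $GS_k^\alpha G=S_k^{1-\alpha}$. Setting $\alpha=0$ shows that all of them are admissible. From now on an arbitrary admissible choice is fixed. An explicit one is given in the example below.

\begin{proposi}
\label{prop-shifts}
The map $\alpha\in[0,1]\mapsto S^\alpha_k-S_k$ is a norm continuous path of compact operators, and
$$
S_k^0\;=\;S_k\;,\qquad S_k^1\;=\;G\,S_k\,G\;.
$$
For even $d$, the grading $\Gamma$ commutes with $S_k^\alpha$ and anticommutes with $G$.
\end{proposi}

\noindent{\bf Proof.} Let $K_k$ be multiplication by $K(x,x+e_k)$, with arbitrary values at the two sites $x=0,-e_k$. It is compact, because $\|K(x,x+e_k)\|\leq(|x|-1)^{-1}$ for $|x|>1$. By Proposition~\ref{prop-transport}, $S^\alpha_k$ differs from $e^{\alpha K_k}S_k$ only at those two sites, hence by a continuous path of finite rank operators. This proves the first claim. The formulas for $S_k^0$ and $S_k^1$ restate that $M^0(x,y)=\one$ and $M^1(x,y)=G(x)G(y)$ on every edge. Finally, $\Gamma$ commutes with $[\gamma_x,\gamma_y]$, and it anticommutes with $\gamma_x$ and with $G(0)=M^1(0,e_1)\gamma_1$.
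\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Example.} For $d\geq2$, pick a point $\omega\in\RM^d$ off the coordinate axes, and use it in place of $0$ as an argument of $G$, $K$ and $M^\alpha$. The segments joining $\omega$ to $\pm e_k$ avoid the origin, so this choice is admissible by Proposition~\ref{prop-transport}. With it, one has exactly
$$
S_k^\alpha\;=\;e^{\alpha K_k}\,S_k\;.
$$
It also has the symmetry $GS_k^\alpha G=S_k^{1-\alpha}$ of \cite{CS}, although this is not needed below. In fact, $G(x)$ anticommutes with $K=K(x,y)$ since $\gamma_x^2$ is scalar, and so $G(x)e^{\alpha K}G(y)=e^{-\alpha K}e^K$. For $d=1$, an admissible choice is $G(0)=-\gamma_1$, $M^\alpha(-1,0)=\one$ and $M^\alpha(0,1)=e^{\imath\pi\alpha}\one$.
\hfill$\diamond$

\section{Spectral flow in even dimensions}
\label{sec-even}

Consider, for the moment in any dimension, a selfadjoint operator
\begin{equation}
\label{eq-h}
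h\;=\;\delta(S_1,\ldots,S_d)\,+\,w
\end{equation}
on $\ell^2(\ZM^d,\CM^n)$. Here $\delta$ is a non-commutative polynomial in the shifts and their adjoints. Its coefficients and the potential $w=w^*$ are bounded functions on $\ZM^d$ with values in the $n\times n$ matrices. The expression $\delta$ is understood to be formally selfadjoint, which can be arranged by averaging it with its adjoint. The Hamiltonian with inserted monopole is
$$
H_\alpha\;=\;\delta(S_1^\alpha,\ldots,S_d^\alpha)\,+\,w
\qquad\mbox{on }\;\ell^2(\ZM^d,\CM^n\otimes\CM^L)\;,
$$
where every operator is extended by the identity on the remaining tensor factor. Thus $H_0=h\otimes\one_L$.

Properties (i) and (ii) of the overview now follow from Proposition~\ref{prop-shifts}. Property (i) holds because sums, products and adjoints are norm continuous and the compact operators form a $*$-ideal. Property (ii) holds because conjugation by $G$ sends $S_k$ to $S_k^1$ and fixes $w$ and the coefficients of $\delta$.

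Now let $d$ be even. By Proposition~\ref{prop-shifts}, in a basis with $\Gamma=\diag(\one,-\one)$ one has
$$
H_\alpha\;=\;\begin{pmatrix}h_\alpha&0\\0&\tilde h_\alpha\end{pmatrix}\;,\qquad
G\;=\;\begin{pmatrix}0&V^*\\V&0\end{pmatrix}\;,
$$
with $V$ unitary and $h_0=\tilde h_0=h\otimes\one_{L/2}$.

\begin{theo}
\label{theo-even}
Let $d$ be even, $h$ as in \eqref{eq-h} and $\mu\in\RM\setminus\sigma(h)$. Set $p_\mu=\chi(h_0\leq\mu)$. Then $p_\mu Vp_\mu$ is Fredholm on $\Ran(p_\mu)$, and
$$
\SF\big(\alpha\in[0,1]\mapsto h_\alpha-\mu\big)\;=\;\Ind(p_\mu Vp_\mu)\;.
$$
\end{theo}

\noindent{\bf Proof.} The upper left block of (ii) reads $h_1=V^*h_0V$. In view of (i), Theorem~\ref{theo-count} applies with $T_\alpha=h_\alpha-\mu$, $C=V$ and $P=p_\mu$.
\hfill$\Box$

\section{Chirality flow in odd dimensions}
\label{sec-odd}

Let $d$ be odd and $n$ even, and let $J=\diag(\one_{n/2},-\one_{n/2})$. This matrix acts on $\CM^n$ and therefore commutes with $G$. The Hamiltonian \eqref{eq-h} is chiral if $JhJ=-h$. It is then off-diagonal, and inserting the monopole into its entries gives
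$$
H_\alpha\;=\;\begin{pmatrix}0&B_\alpha\\B_\alpha^*&0\end{pmatrix}\;.
$$

\begin{theo}
\label{theo-odd}
Let $d$ be odd, and let $h$ as in \eqref{eq-h} be chiral and invertible. Set $Q=\frac12(\one+G)$. Then $QB_0Q$ is Fredholm on $\Ran(Q)$, and
$$
\SF\big(\alpha\in[0,1]\mapsto JGH_\alpha H_0^{-1}\big)\;=\;2\;\Ind(QB_0Q)\;.
$$
\end{theo}

\noindent{\bf Proof.} Write $B=B_0$, $Q^\perp=\one-Q$ and $T_\alpha=JGH_\alpha H_0^{-1}$. By (i), $T_\alpha$ is a norm continuous path of compact perturbations of the selfadjoint unitary $T_0=\diag(G,-G)$, whose negative spectral projection is $P=\diag(Q^\perp,Q)$. By (ii),
$$
T_1\;=\;JH_0GH_0^{-1}\;=\;\diag\big(BGB^{-1},\,-B^*G(B^*)^{-1}\big)\;.
$$
Hence Theorem~\ref{theo-count} applies with $C=\diag(B^{-1},(B^{-1})^*)$ and gives
\begin{equation}
\label{eq-two}
\SF\big(\alpha\in[0,1]\mapsto T_\alpha\big)\;=\;\Ind\big(Q^\perp B^{-1}Q^\perp\big)\,+\,\Ind\big(Q(B^{-1})^*Q\big)\;.
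\end{equation}
Now let $Y$ be any invertible operator with $[Q,Y]$ compact. Modulo compact operators, $QY^{-1}Q$ is an inverse of $QYQ$, and $Y$ equals $QYQ\oplus Q^\perp YQ^\perp$. So these compressions are Fredholm, and
\begin{equation}
\label{eq-signs}
\Ind(QY^{-1}Q)\;=\;\Ind(Q^\perp YQ^\perp)\;=\;\Ind(QY^*Q)\;=\;-\,\Ind(QYQ)\;.
\end{equation}
As $2[Q,B]=(B_1-B_0)G$ is compact, one may take $Y=B^{-1}$. Then \eqref{eq-signs} says that both summands in \eqref{eq-two} equal $\Ind(QBQ)$.
\hfill$\Box$

\vspace{.2cm}

The version for Fermi unitaries stated in \cite[Section~1.3]{CS} is obtained in the same way. Suppose that all $H_\alpha$ are invertible, and let $U_\alpha$ be the lower left block of $H_\alpha|H_\alpha|^{-1}$. Properties (i) and (ii) pass to $U_\alpha$ by continuous functional calculus. Theorem~\ref{theo-count} with $C=U_0^*$ and $P=Q^\perp$, followed by \eqref{eq-signs}, yields
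$$
\SF\big(\alpha\in[0,1]\mapsto GU_\alpha U_0^*\big)\;=\;\Ind(Q^\perp U_0^*Q^\perp)\;=\;\Ind(QU_0Q)\;.
$$

\noindent{\bf Example.} The signs can be checked on the Su-Schrieffer-Heeger chain considered in \cite{CS}. Take $d=L=1$, $\gamma_1=1$ and $B_\alpha=S_1^\alpha$, with the choice made at the end of Section~\ref{sec-trans}. Then $JGH_\alpha H_0^{-1}$ is diagonal. Its only non-constant entries are $-e^{\imath\pi\alpha}$ and $-e^{-\imath\pi\alpha}$, so the flow is $2$. On the other side, $QB_0Q$ is the backward shift on the sites $x\geq1$, which has index $1$.
\hfill$\diamond$

\appendix

\section{Spectral flow between similar operators}

The following textbook facts on bounded Hilbert space operators are used, see \cite[Sections~III.6 and IV.5]{Kat}.
\begin{itemize}
\item An operator which is invertible modulo compact operators is Fredholm. The index $\Ind=\dim\ker-\dim{\rm coker}$ is additive under products and direct sums, changes sign under adjoints, and is stable under compact and under small perturbations.
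\item The Riesz projection $\frac{1}{2\pi\imath}\oint(z-T)^{-1}dz$ of an isolated part of $\sigma(T)$ is an idempotent. The projections of disjoint parts annihilate each other and add up to the projection of the union.
\item If $T_0$ is selfadjoint and $T-T_0$ is compact, every point of $\sigma(T)\setminus\sigma(T_0)$ is isolated in $\sigma(T)$ and has a Riesz projection of finite rank, its algebraic multiplicity. This is the analytic Fredholm theorem on the connected set $\CM\setminus\sigma(T_0)$.
\end{itemize}

Let $\alpha\in[0,1]\mapsto T_\alpha$ be a norm continuous path with $T_0$ selfadjoint and invertible and with $T_\alpha-T_0$ compact. Put $g={\rm dist}(0,\sigma(T_0))$. For $0<a<g$, the part of $\sigma(T_\alpha)$ in the strip $|\RE z|\leq a$ is compact and discrete, hence finite. Let $\kappa_\alpha(a)$ be the number of eigenvalues of $T_\alpha$ with $0\leq\RE z<a$, counted with algebraic multiplicity.

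For each $\alpha$, some line $\RE z=a$ with $0<a<g$ misses $\sigma(T_\alpha)$. The resolvent is bounded on this line, so the line also misses the spectrum for nearby $\alpha$. By compactness, there are $0=\alpha_0<\ldots<\alpha_r=1$ and $a_j\in(0,g)$ such that the line $\RE z=a_j$ misses $\sigma(T_\alpha)$ for all $\alpha\in[\alpha_{j-1},\alpha_j]$. The spectral flow is
\begin{equation}
\label{eq-SF}
\SF\big(\alpha\in[0,1]\mapsto T_\alpha\big)\;=\;\sum_{j=1}^r\big(\kappa_{\alpha_j}(a_j)-\kappa_{\alpha_{j-1}}(a_j)\big)\;.
\end{equation}
On the $j$th interval, eigenvalues can enter or leave the strip $0\leq\RE z<a_j$ only through the imaginary axis. Thus \eqref{eq-SF} is the net number of eigenvalues crossing that axis from left to right, which is how the flow of an analytic path is defined in \cite{CS}. For selfadjoint paths, \eqref{eq-SF} is the definition of Phillips \cite{Ph1}, and for normal paths it equals the flow of the real parts. The proof below is valid for every choice of the $\alpha_j$ and $a_j$, so independence of this choice need not be assumed.

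\begin{theo}
\label{theo-count}
Let $\alpha\in[0,1]\mapsto T_\alpha$ be a norm continuous path of compact perturbations of a bounded invertible selfadjoint operator $T_0$, and set $P=\chi(T_0<0)$. If $T_1=C^{-1}T_0C$ for a bounded invertible $C$, then $PCP$ is Fredholm on $\Ran(P)$, and
$$
\SF\big(\alpha\in[0,1]\mapsto T_\alpha\big)\;=\;\Ind(PCP)\;.
$$
\end{theo}

\noindent{\bf Proof.} For a bounded idempotent $E$ with $E-P$ compact, set
$$
\nu(E)\;=\;\Ind\big(E:\Ran(P)\to\Ran(E)\big)\;.
$$
This is defined because $P:\Ran(E)\to\Ran(P)$ is an inverse modulo compact operators. The function $\nu$ is locally constant. Indeed, if $E'$ is close to $E$, then $Z=EE'+(\one-E)(\one-E')$ is close to $\one$, and $ZE'=EE'=EZ$. So $Z$ maps $\Ran(E')$ bijectively onto $\Ran(E)$, and $\nu(E')$ is the index of $EE':\Ran(P)\to\Ran(E)$. This index is $\nu(E)$, since $EE'$ is close to $E$.

For $0\leq a<g$, let $E_\alpha(a)$ be the Riesz projection of $T_\alpha$ for the spectrum in $\RE z<a$. As a contour one can take a large rectangle with right side on the line $\RE z=a$, moved slightly to the left if that line carries eigenvalues. For $T_0$ the same contour gives $P$. Hence $E_\alpha(a)-P$ is compact by the resolvent identity. On $[\alpha_{j-1},\alpha_j]$ a single contour serves for all $E_\alpha(a_j)$. These projections are therefore norm continuous in $\alpha$, and $\nu(E_\alpha(a_j))$ is constant on that interval.

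The difference $E_\alpha(a_j)-E_\alpha(0)$ has finite rank, and the inclusion of $\Ran(E_\alpha(0))$ into $\Ran(E_\alpha(a_j))$ has index $-\kappa_\alpha(a_j)$. Consequently
$$
\kappa_\alpha(a_j)\;=\;\nu(E_\alpha(0))\,-\,\nu(E_\alpha(a_j))\;.
$$
The $j$th summand in \eqref{eq-SF} is thus $\nu(E_{\alpha_j}(0))-\nu(E_{\alpha_{j-1}}(0))$, and the sum telescopes to
$$
\nu(E_1(0))-\nu(E_0(0))\;=\;\nu(C^{-1}PC)-\nu(P)\;=\;\nu(C^{-1}PC)\;.
$$
Composition with the isomorphism $C:\Ran(C^{-1}PC)\to\Ran(P)$ turns the Fredholm operator defining $\nu(C^{-1}PC)$ into $PCP$.
\hfill$\Box$

\end{document}
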